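\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Absence of Finite Blocking in Birkhoff Billiards]{Almost Total and Generic Total Absence of Finite Blocking in Birkhoff Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\R^2$ be a convex billiard table with $C^r$ boundary, $r\ge2$. Two points $x,y\in M$ form a \emph{secure} pair if some finite subset of $M\setminus\{x,y\}$ meets all billiard paths joining them, and an \emph{insecure} pair otherwise. Dauer and Gerber proved that in a generic table of positive curvature the generic pair is insecure. We remove each of the two genericity assumptions. In \emph{every} table the secure pairs form a meager set, which has Lebesgue measure zero if $r\ge3$. In a $C^r$ generic table of positive curvature, \emph{every} pair is insecure. Ellipses show that the two assumptions cannot be removed simultaneously.
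\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact region of the plane. A \emph{billiard path} in the table $M$ is a polygonal path that changes direction only at $\partial M$, where it obeys the law of reflection. A \emph{blocking set} for $(x,y)\in M\times M$ is a subset of $M\setminus\{x,y\}$ that meets each billiard path from $x$ to $y$. The pair is \emph{secure} if it has a finite blocking set, and \emph{insecure} otherwise. A table without secure pairs is \emph{totally insecure}. Secure pairs do occur in smooth tables. For instance, let $x$ be a focus of an ellipse and let $y$ be an interior point that is not a focus. Every path from $x$ reaches $y$ along a line through a focus, so four points close to $y$ block all of these paths.

Much of the work on blocking concerns polygons. T.~Monteil \cite{Mon} found a rational polygon that contains an insecure pair, and E.~Gutkin \cite{Gut05} determined the regular polygons in which all pairs are secure. Once a table is known to have an insecure pair, one may ask whether almost all of its pairs, or even all of them, are insecure. These questions are raised in Gutkin's survey \cite{Gut12}.

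We study them for Birkhoff billiards, that is, for convex tables with $C^r$ boundary, $r\ge2$. S.~Tabachnikov \cite{Tab09} proved that the endpoints of a short strictly convex boundary arc form an insecure pair. For interior points, the strongest earlier result known to us is due to T.~Dauer and M.~Gerber \cite[Theorem 6.3]{DG}. Let $\Sigma_r$ be the space of simple closed $C^r$ curves of positive curvature, and let $M(\sigma)$ be the table bounded by $\sigma\in\Sigma_r$. They showed that for a residual set of curves $\sigma$, a residual set of pairs in $M(\sigma)\times M(\sigma)$ is insecure. Their proof perturbs the table to produce paths without triple intersections. It does not apply to a prescribed table, and it gives no information about measure. We strengthen their insecurity theorem in two directions.

\begin{itemize}
\item In \emph{every} convex table with $C^2$ boundary, the secure pairs form a meager set. If the boundary is $C^3$, then \emph{almost every} pair is insecure. Outside the exceptional set, the number of points needed to block the paths with at most $n$ reflections grows at least linearly in $n$. (See Theorem \ref{thm:every}.)
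\item For each $r\ge2$, the generic table in $\Sigma_r$ is \emph{totally insecure}. Boundary points and pairs $(x,x)$ are included. (See Theorem \ref{thm:total}.)
\end{itemize}

Each statement implies the generic insecurity of generic pairs. By the example of the ellipse, the first cannot be extended to all pairs and the second cannot be extended to all tables. We do not know whether the measure statement holds when the boundary is only $C^2$.

The same questions have been studied for geodesics on compact Riemannian manifolds. Total insecurity holds for metrics of positive entropy without conjugate points \cite{BuG,LS}, for surfaces of genus at least two and generic two-tori \cite{BaG}, and for certain analytic metrics on $S^2$ \cite{GL}. The Riemannian counterpart of the Dauer--Gerber theorem is due to Gerber and W.-K.~Ku \cite{GK}.

\section{Outline of the Approach}

For each $n$, a longest polygonal path from $x$ to $y$ with $n$ vertices on $\partial M$ is a billiard path. These paths are also the starting point in \cite{DG}, and length minimizers play a similar role in \cite{BaG}. We will show that they have the following property.

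\begin{defn}\label{def:focusing}
A billiard path with at least one reflection is \emph{focusing} if an infinitesimal beam of parallel rays, sent along any one of its segments, is not parallel on any later segment.
\end{defn}

Suppose that many focusing paths from $x$ to $y$ pass through a common point $z(x,y)$, and that this happens for a large set of pairs. Sliding $x$ and $y$ along one of the paths does not move that path, and this imposes linear conditions on the derivatives of $z$. We combine these conditions with the invariance of the area form on the space of lines. The conclusion is that, at two of the three points $x,y,z$, the paths meet each other at the same angles. This forces a parallel beam to become parallel again, a contradiction (Theorem \ref{thm:concurrent}). The case in which $z$ depends on $x$ alone is a version of Maxwell's theorem on perfect optical instruments \cite[\S4.2]{BW}. The use of four directions to make a map projective comes from web geometry \cite{BB}.

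For generic tables we count parameters, using the multijet method that V.~Petkov and L.~Stoyanov \cite{PS} developed for periodic rays. The count bounds the number of lines through a third point that are used by paths from $x$ to $y$, for all $x$ and $y$ at once (Proposition \ref{prop:fifteen}). It then remains to join each pair by infinitely many different orbits. Longest paths do this unless both points lie on the diameter. In that case we use a transverse homoclinic point (Lemma \ref{lem:orbits}).

\section{Notation and Preliminaries}

A \emph{table} is a compact convex set $M\subset\R^2$ with nonempty interior and $C^r$ boundary, where $r\ge2$ is an integer. The curvature may vanish unless we specify that $M=M(\sigma)$ with $\sigma\in\Sigma_r$. Curves in $\Sigma_r$ are parametrized by $S^1$ at constant speed. With the $C^r$ topology, $\Sigma_r$ is a Baire space. We write $D$ for the diameter of $M$, and $u\times v=\det(u,v)$. The \emph{vertices} of a billiard path are its points of reflection.

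Let $\Lc$ be the surface of oriented lines that meet $\Int M$. The line with coordinates $(\theta,p)$ has direction $u=(\cos\theta,\sin\theta)$ and equation $u\times X=p$. The billiard map $T:\Lc\to\Lc$ reflects a line at the point where it leaves $M$. It is a $C^{r-1}$ diffeomorphism that preserves $\omega=d\theta\wedge dp$ (see \cite{Tab05}). If a line and a point $X$ on it depend on parameters, then $dp=u\times dX-(u\cdot X)\,d\theta$, and so
\begin{equation}\label{eq:omega}
\omega=d\theta\wedge(u\times dX).
\end{equation}
A billiard path with $n$ reflections runs along lines $\ell_0,\dots,\ell_n$, where $\ell_k=T^k\ell_0$.

For $n\ge1$, we call a polygonal path $xP_1\cdots P_ny$ with $P_i\in\partial M$ \emph{maximal} if it is longest among such paths with the same $x$, $y$ and $n$. Maximal paths exist by compactness, and their length is at least $(n-1)D$. The next lemma is classical.

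\begin{lem}\label{lem:max}
If $x,y\in\Int M$, then every maximal path from $x$ to $y$ is a billiard path. If $M=M(\sigma)$ with $\sigma\in\Sigma_r$, this holds for all $x,y\in M$.
\end{lem}

\begin{proof}
No $P_i$ coincides with one of its neighbors, since moving it off the segment between its neighbors would then increase the length. Differentiating the length shows that the incoming and outgoing unit vectors at $P_i$ have equal tangential components. The first segment is transverse to $\partial M$. By induction all segments are transverse, and each $P_i$ is a reflection.
\end{proof}

We will often differentiate identities that hold only on a measurable set.

\begin{lem}\label{lem:diff}
If a $C^1$ function $f$ on an open subset of $\R^k$ vanishes almost everywhere on a measurable set $E$, then $df=0$ almost everywhere on $E$. The same is true of $C^1$ differential forms.
\end{lem}

\begin{proof}
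The set where $f=0$ and $df\ne0$ is a $C^1$ hypersurface, so it has measure zero. For forms, apply this to the coefficients.
\end{proof}

\begin{lem}\label{lem:roots}
Let $Q_1,Q_2,Q_3$ be polynomials of degree two that are positive on $\R$, no two of them proportional, and let $S_j=\pm Q_j^{3/2}$. Let $R_0,\dots,R_3$ be real polynomials of degree at most $k$, and put
\[
F=R_0+R_1S_2S_3+R_2S_1S_3+R_3S_1S_2 .
\]
Suppose that at each of more than $4(k+6)$ real points, $F$ vanishes for some choice of the signs. Then $R_0=\dots=R_3=0$.
\end{lem}

\begin{proof}
The choices of signs give four functions $F$. Their product is a polynomial of degree at most $4(k+6)$, so it is zero. By analyticity, one of the four functions vanishes identically. The six complex roots of the $Q_j$ are distinct, so continuation around a root of $Q_j$ changes the sign of $S_j$ alone. Hence all four functions vanish. Taking signed sums of them gives the result.
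\end{proof}

\section{Focusing Condition for Billiard Paths}

In coordinates, a path with lines $\ell_0,\dots,\ell_n$ is focusing exactly when
\begin{equation}\label{eq:focusing}
d(\theta\circ T^j)\wedge d(\theta\circ T^k)\ne0\quad\text{at }\ell_0,\qquad 0\le j<k\le n.
\end{equation}
This is an open condition on $\ell_0$.

\begin{lem}\label{lem:maxfocus}
Maximal paths between interior points are focusing.
\end{lem}

\begin{proof}
Let $P_0\cdots P_{n+1}$ be maximal, with $P_0=x$ and $P_{n+1}=y$, and let $u_i$ be the direction of $P_iP_{i+1}$. Suppose that a nonzero infinitesimal variation of the orbit leaves $u_j$ and $u_k$ unchanged, where $j<k$. Let $\zeta=(\zeta_{j+1},\dots,\zeta_k)$ be the resulting variation of the arc length coordinates of $P_{j+1},\dots,P_k$. Then $\zeta_{j+1}\ne0$. With $u_j$ and $u_k$ held fixed, put
\[
G=u_j\cdot P_{j+1}+\sum_{i=j+1}^{k-1}|P_iP_{i+1}|-u_k\cdot P_k .
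\]
The reflection law at $P_{j+1},\dots,P_k$ is the equation $dG=0$. Linearizing it shows that $\zeta$ lies in the kernel of the Hessian of $G$.

As a function of these vertices, the length of the path is, up to a constant,
\[
G+\bigl(|P_jP_{j+1}|-u_j\cdot P_{j+1}\bigr)+\bigl(|P_kP_{k+1}|+u_k\cdot P_k\bigr).
\]
Let $\vartheta_i\in(0,\pi)$ be the angle between the path and $\partial M$ at $P_i$. The Hessian of the length, evaluated on $\zeta$, is then
\[
\frac{\sin^2\vartheta_{j+1}}{|P_jP_{j+1}|}\,\zeta_{j+1}^2+\frac{\sin^2\vartheta_k}{|P_kP_{k+1}|}\,\zeta_k^2>0 .
\]
This contradicts maximality.
\end{proof}

Let $X(\ell,t)$ be the point of $\ell$ with $u\cdot X=t$. For $n\ge1$, consider the map
\[
\Lc\times\R^2\to\R^4,\qquad(\ell,t,t')\mapsto\bigl(X(\ell,t),X(T^n\ell,t')\bigr).
\]
Sard's theorem holds for $C^1$ maps between manifolds of equal dimension. Hence the critical values of these maps form an $F_\sigma$ set $Z_0$ of measure zero.

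A \emph{branch} is a $C^{r-1}$ local inverse of one of these maps, defined on an open set $U\subset\Int M\times\Int M$. It assigns to each $(x,y)\in U$ a billiard path from $x$ to $y$, with lines $\ell_k(x,y)$, directions $u_k$ and coordinates $(\theta_k,p_k)$. Each $\ell_k:U\to\Lc$ is a submersion. Varying $t$ and $t'$ shows that the kernel of its differential is the plane
\[
H=\operatorname{span}\{(u_0,0),(0,u_n)\}\subset\R^2\times\R^2 .
\]
A branch is \emph{focusing} if all its paths are. In that case $d\theta_j\wedge d\theta_k\neq0$ on $U$ for $j\ne k$. By second countability, we can fix a countable family $\mathcal B$ of focusing branches that contains every focusing path joining a pair of interior points outside $Z_0$.

\begin{lem}\label{lem:distinct}
There is an $F_\sigma$ set $Z_1$ of measure zero such that, for pairs $(x,y)\notin Z_0\cup Z_1$ of interior points, no oriented line belongs to two different focusing paths from $x$ to $y$.
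\end{lem}

\begin{proof}
Fix a branch in $\mathcal B$ and an index $k\ge1$. Let $E$ be the relatively closed set where $x\in\ell_k$, that is, where $u_k\times x=p_k$. Differentiating this equation along $(u_0,0)\in H$ gives $u_k\times u_0=0$ almost everywhere on $E$. Differentiating once more gives $d\theta_k=d\theta_0$ almost everywhere on $E$. Since the branch is focusing, $E$ has measure zero. The same argument applies to the set where $y\in\ell_k$, for $k\le n-1$. Let $Z_1$ be the union of all these sets.

Now suppose that two focusing paths, with $n$ and $n'$ reflections, satisfy $\ell_j=\ell'_k$, where $j\le k$. Then $\ell'_{k-j}=\ell_0$ contains $x$, so $k=j$ and $\ell_0=\ell_0'$. Since $y$ lies only on the last line of each path, $n=n'$. Thus the paths coincide.
\end{proof}

\section{Concurrent Paths in an Arbitrary Table}

This section is devoted to the following theorem. We have not tried to optimize the constant.

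\begin{thm}\label{thm:concurrent}
Let $N=90$ focusing branches be defined on an open set $U$. For the $i$th branch, let $a_i$ be the first line, $b_i$ the last line, and $c_i$ the line with some fixed index strictly between them. Assume that at each point of $U$ no two of the $a_i$ are parallel, and likewise for the $b_i$ and for the $c_i$. Let $E\subset U$ be the set where $c_1,\dots,c_N$ have a common point. Then $E$ is nowhere dense. If $r\ge3$, then $E$ has measure zero.
\end{thm}

The set $E$ is closed in $U$. If the theorem fails, then after shrinking $U$ we are in one of two cases:
\begin{enumerate}
\item[(I)] $r\ge3$ and $E$ has positive measure;
\item[(II)] $E=U\neq\emptyset$.
\end{enumerate}
We assume this for the rest of the section. In case (I) we discard null subsets of $E$ without comment when applying Lemma \ref{lem:diff}. In case (II) the identities obtained by differentiation hold everywhere.

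Denote the unit directions of $a_i,b_i,c_i$ by $u_i,v_i,w_i$, and their angles by $\theta_i,\psi_i,\phi_i$. All of these have zero derivative along the plane $H_i$ spanned by $(u_i,0)$ and $(0,v_i)$. Define the $C^{r-1}$ map $z:U\to\R^2$ by $z=c_1\cap c_2$, and write
\[
dz=A\,dx+B\,dy,
\]
where $A$ and $B$ are $2\times2$ matrix functions. On $E$ we have $w_i\times z=p(c_i)$. Differentiating along $H_i$ gives
\begin{equation}\label{eq:first}
w_i\times Au_i=0,\qquad w_i\times Bv_i=0\qquad\text{on }E.
\end{equation}
Since $T$ preserves $\omega$, the submersions $a_i,b_i,c_i$ pull $\omega$ back to the same form $\omega_i\ne0$. By \eqref{eq:omega} and Lemma \ref{lem:diff},
\begin{equation}\label{eq:area}
\omega_i=d\theta_i\wedge(u_i\times dx)=d\psi_i\wedge(v_i\times dy)=d\phi_i\wedge(w_i\times dz)\quad\text{on }E.
\end{equation}

\begin{lem}\label{lem:rank}
After shrinking $U$ and $E$, and exchanging the roles of $x$ and $y$ if necessary, we may assume that $A$ is invertible on $U$, and that either $B$ is invertible on $U$ or $B=0$ on $E$. In case {\rm(II)} we may also assume that $z$ is $C^\infty$.
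\end{lem}

\begin{proof}
Suppose that $A$ has rank one at a point of $E$. Then $Au_i\ne0$ for all but at most one $i$. By \eqref{eq:first}, the corresponding $w_i$ all lie in the image of $A$, which is impossible. In the same way, $B$ does not have rank one. By \eqref{eq:area}, $A$ and $B$ are not both zero. The first assertion follows.

In case (II), take $U$ to be a product of two small discs. A projective transformation of a line is determined by the images of three points. Hence \eqref{eq:first} for $i=1,2,3$ shows that $\widetilde A=A/|\det A|^{1/2}$ is $C^1$. Let $\partial_u$ denote differentiation along $(u,0)$. Applying $\partial_{u_i}$ to $w_i\times\widetilde Au_i=0$, we find that the cubic form
\[
u\mapsto\widetilde Au\times(\partial_u\widetilde A)u
\]
vanishes at $u_1,\dots,u_4$. It therefore vanishes identically. Thus the direction of $A(x+tu,y)u$ is independent of $t$, and $z(\cdot,y)$ takes segments into lines.

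A continuous injective map of a disc into the plane that takes segments into lines is the restriction of a projective transformation. (This is the local fundamental theorem of projective geometry; see \cite{Shi}.) So $z(\cdot,y)$ is projective. If $B=0$, then $z$ does not depend on $y$ and we are done. Otherwise each $z(x,\cdot)$ is projective too, by the same argument. The map $z(\cdot,y)$ depends smoothly on its values at four fixed points in general position, and these values are smooth functions of $y$. Hence $z$ is smooth.
\end{proof}

In both cases $z$ is now at least $C^2$. Introduce the vector-valued one-forms $\xi=A\,dx$ and $\eta=B\,dy$.

\begin{lem}\label{lem:second}
Suppose that $B$ is invertible. At each point of $E$ there are linear functions $\alpha_1,\alpha_2,\beta_1,\beta_2$ on $\R^2$ and scalar one-forms $\alpha_0,\beta_0$ such that, for all $w\in\R^2$,
\begin{equation}\label{eq:second}
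\begin{aligned}
(dA)A^{-1}w&=\alpha_1(w)\,\xi+\alpha_2(w)\,\eta+\alpha_0\,w,\\
(dB)B^{-1}w&=\beta_1(w)\,\xi+\beta_2(w)\,\eta+\beta_0\,w.
\end{aligned}
\end{equation}
In case {\rm(II)} these coefficients are smooth. If $B=0$ on $E$, the first formula holds with $\eta=0$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:first} along $H_i$ gives
\[
w_i\times z_{xx}(u_i,u_i)=w_i\times z_{xy}(u_i,v_i)=w_i\times z_{yy}(v_i,v_i)=0 .
\]
Regard the three second derivatives as bilinear maps $R:\R^2\times\R^2\to\R^2$, by precomposing each $x$-argument with $A^{-1}$ and each $y$-argument with $B^{-1}$. For each of them, the cubic form $w\times R(w,w)$ vanishes at $w_1,\dots,w_4$, hence identically.

The bilinear maps with this property form a space of dimension $8-4=4$. This space contains the four-dimensional space of maps $R(e,w)=f(w)e+g(e)w$ with $f$ and $g$ linear, so the two spaces coincide. Apply this to each term of
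\begin{align*}
(dA)A^{-1}w&=z_{xx}(A^{-1}\xi,A^{-1}w)+z_{xy}(A^{-1}w,B^{-1}\eta),\\
(dB)B^{-1}w&=z_{xy}(A^{-1}\xi,B^{-1}w)+z_{yy}(B^{-1}\eta,B^{-1}w).
\end{align*}
The functions $f$ and $g$ depend linearly on $R$, which gives the smoothness. If $B=0$ on $E$, then $z_{xy}=0$ on $E$ by Lemma \ref{lem:diff}, and only the $z_{xx}$ term is needed.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:similarity}
If $B=0$ on $E$, then $A$ is a similarity almost everywhere on $E$. If $B$ is invertible, then at almost every point of $E$ one of $A$, $B$, $B^{-1}A$ is a similarity.
\end{lem}

\begin{proof}
\emph{Step 1: the area identities.} Shrink $U$ and rotate the axes so that no $c_i$ is vertical, and let $m_i$ be the slope of $c_i$. We work on $U\times\R$, with last coordinate $m$. Put
\[
w=(1,m),\qquad\chi_1=w\times\xi,\qquad\chi_2=w\times\eta,\qquad\chi=\chi_1+\chi_2=w\times dz .
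\]
From now on $\alpha_j$ and $\beta_j$ $(j=1,2)$ stand for $\alpha_j(w)$ and $\beta_j(w)$. They are polynomials in $m$ of degree at most one. Define
\[
Q_1=|\det A|^{4/3}|A^{-1}w|^2,\qquad Q_2=|\det B|^{4/3}|B^{-1}w|^2,\qquad Q_3=|w|^2 .
\]
If $B=0$ on $E$, formulas involving $B^{-1}$, $Q_2$ or $\beta_j$ are to be omitted. Each $Q_j$ is a positive polynomial of degree two in $m$. It suffices to show that two of them are proportional.

Let $u=A^{-1}w$, $v=B^{-1}w$ and $e=(0,1)$. Then
\begin{equation}\label{eq:du}
A\,du=e\,dm-\alpha_1\xi-\alpha_2\eta-\alpha_0w
\end{equation}
over $E$. On the graph $m=m_i(x,y)$ over $E$, the vectors $u,v,w$ are parallel to $u_i,v_i,w_i$, by \eqref{eq:first}. There we have $|u|^2d\theta_i=u\times du$ by Lemma \ref{lem:diff}, and similarly for $v$ and $w$. Thus
\begin{equation}\label{eq:angles}
\begin{aligned}
(\det A)|u|^2\,d\theta_i&=dm-\alpha_1\chi_1-\alpha_2\chi_2,\\
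(\det B)|v|^2\,d\psi_i&=dm-\beta_1\chi_1-\beta_2\chi_2,\\
|w|^2\,d\phi_i&=dm .
\end{aligned}
\end{equation}
Also $(\det A)\,u\times dx=\chi_1$ and $(\det B)\,v\times dy=\chi_2$. Therefore \eqref{eq:area} becomes
\begin{equation}\label{eq:three}
\begin{aligned}
(dm-\alpha_2\chi_2)\wedge\chi_1&=S_1\,\omega_i,\\
(dm-\beta_1\chi_1)\wedge\chi_2&=S_2\,\omega_i,\\
dm\wedge\chi&=S_3\,\omega_i
\end{aligned}
\end{equation}
on this graph over $E$. Here $S_j=\pm Q_j^{3/2}$, with signs that depend on $i$ and are locally constant on $E$.

If $B=0$ on $E$, then $\chi_2=0$, so $S_1=S_3$ at each $m_i$. Hence $Q_1=Q_3$, and this case is finished.

Assume from now on that $B$ is invertible, and put $\lambda=\beta_1-\alpha_2$. Subtracting the first two equations of \eqref{eq:three} from the third gives
\begin{equation}\label{eq:lambda}
(S_3-S_1-S_2)\,\omega_i=\lambda\,\chi_1\wedge\chi_2 .
\end{equation}

\emph{Step 2: an integrability condition.} Define
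\[
\pi_1=\beta_1\chi-dm,\qquad\pi_2=\alpha_2\chi-dm,\qquad\pi_3=dm-\beta_1\chi_1-\alpha_2\chi_2,
\]
and let
\[
\tau=S_1\pi_1+S_2\pi_2+S_3\pi_3 .
\]
Expansion shows that $\pi_2\wedge\pi_3$, $\pi_3\wedge\pi_1$ and $\pi_1\wedge\pi_2$ are $\lambda$ times the three left sides of \eqref{eq:three}, in that order. It also gives
\begin{equation}\label{eq:basis}
\pi_1\wedge\pi_2\wedge\pi_3=\lambda^2\,dm\wedge\chi_1\wedge\chi_2 .
\end{equation}
On the $i$th graph over $E$ the $\pi_j$ annihilate $H_i$, so they are covectors on the plane $\R^4/H_i$. Any three covectors on a plane satisfy
\[
\det(\pi_2,\pi_3)\,\pi_1+\det(\pi_3,\pi_1)\,\pi_2+\det(\pi_1,\pi_2)\,\pi_3=0.
\]
Consequently $\tau$, with the signs belonging to $i$, restricts to zero on the $i$th graph over the set $E_i=\{(x,y)\in E:\lambda(m_i)\ne0\}$.

To differentiate this statement, we need $\tau$ to be $C^1$ and $m_i$ to be $C^2$. In case (II), $\tau$ is smooth and $E_i$ is open. The coefficient of $dm$ in $\tau$ is $S_3-S_1-S_2$, which is nonzero on the graph over $E_i$ by \eqref{eq:lambda}. So $dm_i$ is a smooth function of $(x,y,m_i)$ there, and $m_i$ is smooth on $E_i$.

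In case (I), the functions $m_i,\theta_i,\psi_i$ are $C^2$. Consider the $C^1$ vector fields
\[
Y_1=(A^{-1}e,0),\qquad Y_2=(0,B^{-1}e),
\]
which satisfy $\chi_j(Y_k)=\delta_{jk}$. Evaluating \eqref{eq:angles} on them shows that $\alpha_2(m_i)$ and $\beta_1(m_i)$ agree on $E$ with $C^1$ functions on $U$. By linear interpolation at $m_1$ and $m_2$, the coefficients of $\alpha_2$ and $\beta_1$ extend to $C^1$ functions on $U$. We define $\tau$ using these extensions.

In both cases Lemma \ref{lem:diff} now shows that $d\tau$ also restricts to zero on the graph, almost everywhere over $E_i$. Two forms that restrict to zero on a hyperplane are both divisible by its defining covector, so their product vanishes. Hence
\begin{equation}\label{eq:frobenius}
\tau\wedge d\tau=0\ \text{ at }(x,y,m_i),\quad\text{for almost every }(x,y)\in E_i .
\end{equation}

\emph{Step 3: two of the $Q_j$ are proportional.} Fix a point of $E$ outside the null sets above, and suppose that no two of the $Q_j$ are proportional there.

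If $\lambda$ is the zero polynomial, then \eqref{eq:lambda} gives $Q_3^3-S_1S_3-S_2S_3=0$ at $m_1,\dots,m_N$. This contradicts Lemma \ref{lem:roots} with $k=6$. So $\lambda\neq0$, and \eqref{eq:frobenius} holds for at least $89$ indices $i$. We have
\[
\tau\wedge d\tau=\sum_jQ_j^3\,\pi_j\wedge d\pi_j+\sum_{j<k}S_jS_k\,\Omega_{jk},
\]
where
\[
\Omega_{jk}=\pi_j\wedge d\pi_k+\pi_k\wedge d\pi_j+\frac32\,\pi_j\wedge\pi_k\wedge\Bigl(\frac{dQ_j}{Q_j}-\frac{dQ_k}{Q_k}\Bigr).
\]
Restrict all forms to the span of $\partial_m,Y_1,Y_2$, on which $dm,\chi_1,\chi_2$ are the dual basis. The coefficients of $\pi_j$, $d\pi_j$ and $dQ_j$ are polynomials in $m$ of degree at most two. Thus $Q_1Q_2Q_3\,\tau\wedge d\tau$ has the form of $F$ in Lemma \ref{lem:roots}, with $k=16$. Since $89>4(16+6)$, each $\Omega_{jk}$ vanishes as a rational function of $m$.

Let $m_0$ be a complex root of $Q_1$. It is simple, it is not real, and it is not a root of $Q_2$ or $Q_3$. Since $\Omega_{12}$ and $\Omega_{13}$ have no pole at $m_0$,
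\[
\pi_1\wedge\pi_2\wedge dQ_1=\pi_1\wedge\pi_3\wedge dQ_1=0\quad\text{at }m_0 .
\]
Moreover $\lambda(m_0)\ne0$, because $\lambda$ is a nonzero real polynomial of degree at most one. By \eqref{eq:basis} the $\pi_j$ form a basis at $m_0$. So $dQ_1$ is a multiple of $\pi_1$ there.

On the other hand, $\xi=\chi_1e$ and $\eta=\chi_2e$ on our three-dimensional space. Thus \eqref{eq:du} reads
\[
du=(dm-\alpha_1\chi_1-\alpha_2\chi_2)\,A^{-1}e-\alpha_0u .
\]
Now $Q_1=|\det A|^{4/3}\,u\cdot u$, and the complex bilinear product $u\cdot u$ vanishes at $m_0$. Therefore
\[
dQ_1=\frac{\partial Q_1}{\partial m}(m_0)\,(dm-\alpha_1\chi_1-\alpha_2\chi_2)\quad\text{at }m_0 ,
\]
and the scalar factor is nonzero. Comparing the coefficients of $dm$ and $\chi_2$ with those in $\pi_1$, we obtain $\alpha_2(m_0)=\beta_1(m_0)$. This says that $\lambda(m_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concurrent}]
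By Lemma \ref{lem:similarity}, one of $A$, $B$, $B^{-1}A$ is a similarity, with determinant of a fixed sign $\epsilon$, on a set $E'\subset E$ of positive measure. Suppose that it is $A$. By \eqref{eq:first},
\[
\phi_1-\epsilon\theta_1\equiv\phi_2-\epsilon\theta_2\pmod\pi\qquad\text{on }E'.
\]
Hence $d\phi_1-\epsilon\,d\theta_1=d\phi_2-\epsilon\,d\theta_2$ almost everywhere on $E'$. This form annihilates both $H_1$ and $H_2$. These planes span $\R^4$, so the form is zero. Then $d\phi_1\wedge d\theta_1=0$, although the first branch is focusing. For $B$ and for $B^{-1}A$, the same argument applies to the angles $(\psi_i,\phi_i)$ and $(\theta_i,\psi_i)$, respectively.
\end{proof}

\section{Billiard Paths in a Generic Table}

Throughout this section $M=M(\sigma)$ with $\sigma\in\Sigma_r$. The points $x,y\in M$ may coincide and may lie on $\partial M$.

\begin{prop}\label{prop:fifteen}
There is a set $\mathcal A_1\subset\Sigma_r$, which is a countable intersection of $C^2$ open and $C^r$ dense sets, with the following property. If $\sigma\in\mathcal A_1$, $x,y\in M$ and $z\in M\setminus\{x,y\}$, then at most $15$ unoriented lines through $z$ contain a segment of a billiard path from $x$ to $y$.
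\end{prop}

\begin{proof}
Suppose that $16$ such lines exist. A segment whose line contains neither $x$ nor $y$ joins two vertices. We distinguish two cases.

(a) Let $z\in\Int M$. Discarding the lines $zx$ and $zy$, we find seven segments $P_iP_i'$ through $z$ whose endpoints are $14$ distinct vertices.

(b) Let $z\in\partial M$. Discard the normal at $z$, the lines $zx$ and $zy$, and their reflections at $z$. At least $11$ lines remain, and reflection at $z$ groups them in pairs. We obtain six pieces $P_izP_i'$ of paths from $x$ to $y$, where the $P_i$ and $P_i'$ are $12$ distinct vertices.

In either case, choose finitely many paths from $x$ to $y$ that contain these pieces. Let $V_h=\sigma(t_h)$, $h=1,\dots,q$, be all their distinct vertices, and put $W_h=\sigma'(t_h)$. For each $h$, select one passage $V_h^-V_hV_h^+$ of one of the paths, so that $V_h^\pm\in\{x,y,V_1,\dots,V_q\}$. Let $\mathbf n(V;P,P')$ be the sum of the unit vectors pointing from $V$ to $P$ and to $P'$. The reflection law gives
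\begin{equation}\label{eq:reflect}
W_h\cdot\mathbf n(V_h;V_h^-,V_h^+)=0,\qquad h=1,\dots,q .
\end{equation}
In case (a), we add the seven equations
\[
(P_i-z)\times(P_i'-z)=0 .
\]
This gives $q+7$ equations in the $q+6$ real unknowns $t_1,\dots,t_q,x,y,z$. In case (b), we number the vertices so that $V_1=z$, and we replace the first equation of \eqref{eq:reflect} by the six equations
\[
W_1\cdot\mathbf n(V_1;P_i,P_i')=0 .
\]
This gives $q+5$ equations in the $q+4$ real unknowns $t_1,\dots,t_q,x,y$.

Only countably many systems arise in this way. We let $x,y,z$ range over $\R^2$ and call a solution \emph{admissible} if it satisfies the following open conditions, all of which hold above: the $t_h$ are distinct; the vectors $\mathbf n$ are defined and nonzero; $P_i'\ne z$ in case (a); and $W_1\times(P_i-V_1)\ne0$ in case (b). The existence of an admissible solution does not depend on the parametrization of $\sigma$.

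Fix one system, and regard the $V_h$ and $W_h$ as independent variables. At an admissible solution the equations have independent differentials in these variables. Indeed, each retained equation of \eqref{eq:reflect} is the only one that involves its $W_h$, and its gradient in $W_h$ is nonzero. Among the added equations, the $i$th is the only one that involves $P_i$, and its gradient in $P_i$ is nonzero.

Now let $\sigma$ be smooth; such curves are dense. Let $\Lambda$ be the space of $\R^2$-valued trigonometric polynomials of degree at most $q$. The values and first derivatives of $f\in\Lambda$ at $q$ distinct points can be prescribed arbitrarily. Hence the pairs consisting of a small $f\in\Lambda$ and an admissible solution for $\sigma+f$ form a smooth manifold of dimension $\dim\Lambda-1$. Its projection to $\Lambda$ has measure zero. So the curves without admissible solutions are $C^r$ dense.

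Finally, exhaust the open conditions by countably many compact sets of values of the unknowns and of the $V_h,W_h$. The curves that have no solution in a given compact set form a $C^2$ open set, which is $C^r$ dense by the preceding paragraph. Let $\mathcal A_1$ be the intersection of these sets, over all the compact sets and all the systems.
\end{proof}

The next proposition is essentially known. Maximizing homoclinic orbits come from Aubry--Mather theory \cite{Ban}, and transversality is obtained in \cite{Don,DOP} by changing the curvature at a point. Z.~Xia and P.~Zhang \cite{XZ} treat all hyperbolic orbits when $r\ge3$. We include a proof of the form we need.

\begin{prop}\label{prop:homoclinic}
There is a $C^2$ open and $C^r$ dense set $\mathcal A_2\subset\Sigma_r$ such that, for $\sigma\in\mathcal A_2$, the table has exactly one chord of length $D$, and the period two orbit $O\subset\Lc$ along this chord is hyperbolic and has a transverse homoclinic point.
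\end{prop}

\begin{proof}
Start with a smooth curve and a longest chord $CC'$. Move the curve slightly inward along its normals, by a function that vanishes only at $C$ and $C'$ and has positive second derivative there. Then $CC'$ becomes the only longest chord, and it is a nondegenerate maximum of the chord length. This property is $C^2$ open. In terms of the curvatures $\kappa,\kappa'$ at $C,C'$, nondegeneracy gives $(D\kappa-1)(D\kappa'-1)>1$. The derivative of $T^2$ at a point of $O$ has determinant one and trace $4(D\kappa-1)(D\kappa'-1)-2>2$. So $O$ is hyperbolic. Transverse homoclinic points persist under $C^1$ small changes of $T$, hence under $C^2$ small changes of $\sigma$. It remains to create one.

Take a longest closed polygon with $2n+1$ vertices on $\partial M$. Its perimeter is at least $2nD$. Since the number of vertices is odd, they cannot alternate between small neighborhoods of $C$ and $C'$. So some side has length at most $D-\delta$, where $\delta>0$ is independent of $n$. Label the vertices periodically so that this side is $P_0P_1$, and let $n\to\infty$ along a subsequence. We obtain a sequence $(P_i)_{i\in\mathbb Z}$, all of whose finite pieces are maximal paths, such that
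\[
|P_0P_1|\le D-\delta,\qquad\sum_i\bigl(D-|P_iP_{i+1}|\bigr)\le D .
\]
By Lemma \ref{lem:max} it is a billiard orbit. It is different from $O$ and converges to $O$ in both time directions, so it is homoclinic.

In arc length coordinates, the second variation of length along this orbit is
\[
I(\zeta)=\sum_i\bigl(h_i\zeta_i^2+2g_i\zeta_i\zeta_{i+1}\bigr),
\]
where $\vartheta_i$ is the angle with $\partial M$ at $P_i$ and
\begin{gather*}
g_i=\frac{\sin\vartheta_i\sin\vartheta_{i+1}}{|P_iP_{i+1}|}>0,\\
h_i=\frac{\sin^2\vartheta_i}{|P_{i-1}P_i|}+\frac{\sin^2\vartheta_i}{|P_iP_{i+1}|}-2\kappa(P_i)\sin\vartheta_i .
\end{gather*}
The coefficients are bounded, and maximality gives $I\le0$ on square-summable sequences.

Choose a vertex $V\ne C,C'$. The vertices accumulate only at $C$ and $C'$, so some neighborhood of $V$ contains no other vertex and neither of $C,C'$. By a $C^r$ small change of $\sigma$ in this neighborhood, increase the curvature at $V$ while keeping $V$ and its tangent line. The orbit is still homoclinic to $O$. Its new second variation is
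\[
\widetilde I(\zeta)=I(\zeta)-c\sum_{i:\,P_i=V}\zeta_i^2\sin\vartheta_i,\qquad c>0 .
\]

Suppose that the new stable and unstable manifolds are tangent along the orbit. A common tangent vector gives a nonzero, exponentially decaying solution $\zeta$ of the linearized reflection equations. Thus $\widetilde I(\zeta)=0$. Since $g_i>0$,
\[
0=\widetilde I(\zeta)\le\widetilde I(|\zeta|)\le I(|\zeta|)\le0 .
\]
It follows that $\zeta_i=0$ when $P_i=V$, and that $|\zeta|$ lies in the kernel of the semidefinite form $I$. Hence
\[
g_{i-1}|\zeta_{i-1}|+h_i|\zeta_i|+g_i|\zeta_{i+1}|=0\qquad\text{for all }i.
\]
By this equation, $\zeta_i=0$ implies $\zeta_{i\pm1}=0$. So $\zeta=0$, a contradiction.
\end{proof}

We will use the inclination lemma \cite[Chapter 2]{PdM} in the following form. Let $O$ be a hyperbolic periodic orbit of a $C^1$ surface diffeomorphism $T$, and let $J$ be a $C^1$ arc that crosses $W^s(O)$ transversally. Then every compact arc of $W^u(O)$ is a $C^1$ limit of subarcs of $T^{n_k}J$, for some sequence $n_k\to\infty$.

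\begin{lem}\label{lem:orbits}
Let $\sigma\in\mathcal A_1\cap\mathcal A_2$ and $x,y\in M$. Then infinitely many orbits of $T$ contain a billiard path from $x$ to $y$.
\end{lem}

\begin{proof}
An orbit has only finitely many lines through any given $z\in M$. Otherwise a long piece of it, with endpoints different from $z$, would violate Proposition \ref{prop:fifteen}.

Suppose that the lemma fails. Then only finitely many lines through $x$, and finitely many through $y$, belong to orbits that contain a path from $x$ to $y$. So there are lines $a$ and $b$ such that, for infinitely many $n$, a maximal path with $n$ reflections begins on $a$ and ends on $b$. In particular, $a$ is periodic. These paths have length at least $(n-1)D$, so the mean chord length of the orbit of $a$ is $D$. This orbit is therefore $O$, and both $x$ and $y$ lie on the longest chord.

Let $\Gamma_x$ and $\Gamma_y$ be the curves in $\Lc$ formed by the lines through $x$ and through $y$. Both contain $O$. Reversing the orientation of lines conjugates $T$ to $T^{-1}$, preserves $\Gamma_x$, and exchanges the two points of $O$. So if $\Gamma_x$ is tangent to the stable direction at one point of $O$, it is tangent to the unstable direction at the other. In any case, $\Gamma_x$ is transverse to the stable direction at some $d\in O$. Likewise, $\Gamma_y$ is transverse to the unstable direction at some point of $O$.

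Apply the inclination lemma to a small arc of $W^u(O)\setminus O$ through a transverse homoclinic point. The iterates of this arc stay in $W^u(O)\setminus O$ and approximate the local unstable manifolds. Hence $\Gamma_y$ crosses $W^u(O)$ transversally at some point $\ell^*\notin O$.

Now apply the inclination lemma to an arbitrarily small arc $J\subset\Gamma_x$ around $d$. For some large $n$, the arc $T^nJ$ meets $\Gamma_y$ near $\ell^*$, and hence outside $O$. So $J$ contains a line other than $d$ whose orbit contains a path from $x$ to $y$. As $J$ is arbitrarily small, there are infinitely many such lines through $x$. This is a contradiction.
\end{proof}

\section{The Main Results: Almost Total and Total Insecurity}

\begin{thm}\label{thm:every}
Let $M$ be any convex table with $C^r$ boundary, $r\ge2$. There is a meager set $Z\subset M\times M$, of Lebesgue measure zero if $r\ge3$, with the following property. If $(x,y)\notin Z$, then no point of $M\setminus\{x,y\}$ lies on more than $364$ focusing paths from $x$ to $y$. Consequently, at least $n/364$ points are needed to block the billiard paths from $x$ to $y$ with at most $n$ reflections. In particular, every pair $(x,y)\notin Z$ is insecure.
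\end{thm}

\begin{proof}
Consider all choices of $90$ branches from $\mathcal B$, each with a marked intermediate line. For each choice, let $U$ be the open set where the branches are all defined and the hypotheses of Theorem \ref{thm:concurrent} hold, and let $E\subset U$ be the set in that theorem. Let $Z$ consist of these countably many sets $E$, the sets $Z_0$ and $Z_1$, and the pairs with a point on $\partial M$. An $F_\sigma$ set of measure zero is meager. So $Z$ is meager, and it has measure zero if $r\ge3$.

Let $(x,y)\notin Z$, and suppose that a point $z\ne x,y$ lies on more than $364$ focusing paths. By Lemma \ref{lem:distinct}, each unoriented line belongs to at most two of them. Discard the paths, at most four in number, that use the line $xz$ or the line $yz$. On each remaining path, mark a line through $z$. This line is neither the first nor the last.

Say that two paths \emph{conflict} if their first lines, their last lines, or their marked lines coincide as unoriented lines. Each path conflicts with at most three others. Since more than $360$ paths remain, we can select $90$ of them without conflicts. Distinct lines through one point are not parallel, so $(x,y)$ belongs to one of the sets $E$. This contradicts $(x,y)\notin Z$.

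By Lemmas \ref{lem:max} and \ref{lem:maxfocus}, there is a focusing path from $x$ to $y$ with $k$ reflections for each $k=1,\dots,n$. The remaining assertions follow.
\end{proof}

\begin{thm}\label{thm:total}
For each $r\ge2$ there is a dense $G_\delta$ set $\mathcal A\subset\Sigma_r$ such that, for $\sigma\in\mathcal A$, every pair $(x,y)\in M(\sigma)\times M(\sigma)$ is insecure. The set $\mathcal A$ is a countable intersection of $C^2$ open and $C^r$ dense sets.
\end{thm}

\begin{proof}
Let $\mathcal A=\mathcal A_1\cap\mathcal A_2$ and $\sigma\in\mathcal A$. Suppose that $k$ points block a pair $(x,y)$. By Proposition \ref{prop:fifteen}, every path from $x$ to $y$ uses one of at most $30k$ oriented lines. All these paths therefore lie on at most $30k$ orbits of $T$. This contradicts Lemma \ref{lem:orbits}.
\end{proof}

\begin{rem}
The example in Section 1 shows that the set $Z$ in Theorem \ref{thm:every} may have dimension two. Ellipses also explain the role of the homoclinic point in Lemma \ref{lem:orbits}. In a noncircular ellipse the longest chord is unique and hyperbolic. Let $x$ lie strictly between the foci, and let $y$ be an interior point of the major axis beyond a focus. An orbit through $x$ that does not run along this axis crosses it only between the foci. So every path from $x$ to $y$ stays on the axis, and $(x,y)$ is secure.
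\end{rem}

\end{document}
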